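\documentclass[12pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\IN}{\mathbf{N}}
\newcommand{\IR}{\mathbf{R}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[A short proof of Maxwell's theorem]
{Generalized Gaussian random variables.\\ A short proof of Maxwell's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Lehner showed that an infinite interchangeable family of noncommutative
  random variables is generalized Gaussian exactly when it is spherically
  symmetric. We obtain this theorem by reading off one coefficient of a
  polynomial.
\end{abstract}

\maketitle
\tableofcontents

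The moments of a generalized Gaussian family are weighted sums over pair
partitions~\cite{BS,GM}. In~\cite{L2} Lehner carried a number of classical
characterizations of the normal law over to such families. The central one,
on which several of his results about quadratic forms depend, is the
characterization by spherical symmetry~\cite[Thm.~2.4]{L2}. His proof uses
the partitioned cumulants of~\cite{L1}. The theorem can also be deduced from
the invariant theory of the orthogonal group, or from the noncommutative
central limit theorem. Here we prove it directly from the definitions: the
pair partition formula for a given moment is the coefficient of
$t_1^2t_2^2\cdots t_r^2$ in a single instance of the symmetry. The argument
needs no cumulants, induction, limits or estimates. It is given in Section~2.
Section~3 is a supplement about a weaker symmetry assumption.

\section{Preliminaries}

Let $\mathcal A$ be a unital complex algebra and $\phi$ a unital linear
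functional on it. Positivity, faithfulness and selfadjointness will play no
role. Since a moment involves only finitely many variables, we lose nothing
by indexing infinite families by $\IN=\{1,2,\dots\}$.

We write $[m]=\{1,\dots,m\}$. The partitions of $[m]$, ordered by refinement,
form the set $\Pi_m$, and the pair partitions form the subset $\Pi_m^{(2)}$.
The kernel $\ker h\in\Pi_m$ of a map $h:[m]\to\IN$ is the partition into level
sets. For a sequence $(X_i)$ in $\mathcal A$ and a finitely supported real
vector $v=\sum c_je_j$ we abbreviate
$$
  X_h=X_{h(1)}X_{h(2)}\cdots X_{h(m)},
  \qquad\qquad
  X(v)=\sum c_jX_j .
$$
Two families have the same \emph{joint distribution} if all their
corresponding mixed moments agree.

\begin{Definition}
  A sequence $(X_i)$ is \emph{interchangeable} if permuting the indices
  preserves its joint distribution. Equivalently, $\phi(X_h)$ depends only on
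  $\pi=\ker h$. We denote this number by $\phi(\pi)$.
\end{Definition}

\begin{Definition}[{\cite[Def.~1.4]{L2}}]
  An interchangeable sequence $(X_i)$ is (centered, generalized)
  \emph{Gaussian} if some complex valued function $\nu$ on pair partitions
  satisfies
  \begin{equation}
    \label{eq:wick}
    \phi(X_h)=\sum_{\substack{\pi\in\Pi_m^{(2)}\\ \pi\le\ker h}}\nu(\pi)
  \end{equation}
  for all $m$ and all $h:[m]\to\IN$.
\end{Definition}

\begin{Remark}
  The definition in \cite{L2} is also phrased in terms of the cumulants
  $K_\pi$ of the sequence. These are the unique solution of the triangular
  system $\phi(\sigma)=\sum_{\pi\le\sigma}K_\pi$, $\sigma\in\Pi_m$. Every
  $\sigma$ is a kernel, so \eqref{eq:wick} says precisely that $K_\pi$ equals
  $\nu(\pi)$ for pair partitions and is zero otherwise. We shall not use this
  form of the definition.
\end{Remark}

\section{Spherical symmetry. Maxwell's theorem}

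In classical probability, an infinite spherically symmetric sequence is a
mixture of i.i.d.\ centered normal sequences, see Freedman~\cite{F} and
Kingman~\cite{K}. Free counterparts can be found in \cite{N} and \cite{BCS}.

\begin{Definition}
  A sequence $(X_i)$ is \emph{spherically symmetric} if
  $(X(u_1),\dots,X(u_p))$ and $(X_1,\dots,X_p)$ have the same joint
  distribution for every $n$ and all orthonormal vectors
  $u_1,\dots,u_p\in\IR^n$.
\end{Definition}

Every orthonormal system can be completed to the rows of an orthogonal matrix.
This is therefore the same as invariance under all real orthogonal matrices,
which is the condition of \cite[Def.~2.3]{L2}.

The idea of the proof is already visible in the fourth moment. Spherical
symmetry gives
$$
  \phi\bigl((t_1X_1+t_2X_2)^4\bigr)=(t_1^2+t_2^2)^2\,\phi(X_1^4),
$$
and the coefficients of $t_1^2t_2^2$, divided by $2$, read
$$
  \phi(X_1X_1X_2X_2)+\phi(X_1X_2X_1X_2)+\phi(X_1X_2X_2X_1)=\phi(X_1^4).
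$$

\begin{Theorem}[{\cite[Thm.~2.4]{L2}}]
  \label{thm:maxwell}
  For an infinite interchangeable sequence $(X_i)$, being Gaussian is
  equivalent to being spherically symmetric.
\end{Theorem}

\begin{proof}
  If $(X_i)$ is Gaussian, then
  \begin{equation}
    \label{eq:multilinear}
    \phi\bigl(X(v_1)\cdots X(v_m)\bigr)
    =\sum_{\pi\in\Pi_m^{(2)}}\nu(\pi)
      \prod_{\{a,b\}\in\pi}\langle v_a,v_b\rangle ,
  \end{equation}
  because both sides are multilinear and agree on basis vectors by
  \eqref{eq:wick}. The right hand side depends only on inner products, so all
  orthonormal systems yield the same moments.

  Now let $(X_i)$ be spherically symmetric. We prove \eqref{eq:wick} with
  $\nu(\pi)=\phi(\pi)$. Fix $h$ and relabel its values as $1,\dots,p$. If some
  value $i$ occurs an odd number of times, then the symmetry
  $X_i\mapsto-X_i$ gives $\phi(X_h)=0$, and the sum in \eqref{eq:wick} is
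  empty.

  Suppose then that each $i$ occurs $2r_i$ times, and put $r=\sum r_i=m/2$.
  Split $[r]$ into disjoint sets $J_1,\dots,J_p$ with $|J_i|=r_i$. For
  $t_1,\dots,t_r>0$ the vectors $w_i=\sum_{j\in J_i}t_je_j$ are orthogonal.
  Spherical symmetry, applied to $u_i=w_i/\|w_i\|$, gives
  \begin{equation}
    \label{eq:polynomial}
    \phi\bigl(X(w_{h(1)})\cdots X(w_{h(m)})\bigr)
    =\phi(X_h)\,\prod_{i=1}^p\Bigl(\sum_{j\in J_i}t_j^2\Bigr)^{r_i}.
  \end{equation}
  Both sides are polynomials in $t_1,\dots,t_r$, so we may compare their
  coefficients of $t_1^2\cdots t_r^2$.

  On the right the coefficient is $r_1!\cdots r_p!\,\phi(X_h)$. On the left it
  is the sum of $\phi(X_g)$ over the maps $g:[m]\to[r]$ which take each value
  exactly twice and satisfy $g(a)\in J_{h(a)}$ for all $a$. To choose such a
  map is to choose its kernel, a pair partition $\pi\le\ker h$, and then for
  each $i$ a bijection from the $r_i$ pairs inside $h^{-1}(i)$ onto $J_i$.
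  Hence
  $$
    r_1!\cdots r_p!\sum_{\substack{\pi\in\Pi_m^{(2)}\\ \pi\le\ker h}}\phi(\pi)
    =r_1!\cdots r_p!\,\phi(X_h),
  $$
  which is \eqref{eq:wick}.
\end{proof}

\begin{Remark}
  Only $m/2$ variables enter \eqref{eq:polynomial}. The same proof thus shows
  that a finite family $X_1,\dots,X_n$ whose joint distribution is invariant
  under $\mathcal O(n)$ satisfies \eqref{eq:wick} for all $m\le 2n$.
\end{Remark}

\begin{Remark}
  The first half of the proof is the computation of \cite{L2} written without
  coordinates; formula \eqref{eq:multilinear} is the definition of a Gaussian
  state in \cite{GM}. For the second half we know of three other routes.
  \begin{enumerate}
  \item Lehner passes from moments to partitioned cumulants. He uses the
    vanishing of mixed cumulants from \cite{L1} to show that an orthogonal
    matrix multiplies $K_\pi$ by a product of power sums of its entries, and
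    then estimates this product.
  \item The first fundamental theorem of invariant theory \cite[\S II.9]{W}
    states that every $\mathcal O(n)$-invariant multilinear form has the shape
    \eqref{eq:multilinear}. That theorem contains the whole difficulty. It is
    applied to commuting variables in \cite{MVV}, and it underlies the
    treatment of the orthogonal group in \cite{BCS}.
  \item One can replace each $X_i$ by a normalized sum of $N$ new variables,
    sort the resulting terms by kernel, and determine which kernels survive as
    $N\to\infty$, as in the central limit theorem of \cite{BS}. This route is
    the nearest to ours. Giving the summands indeterminate weights isolates
    the pair partitions exactly, so that the other kernels never have to be
    considered.
  \end{enumerate}
  Comparison of coefficients is of course the classical device of
  polarization. For commuting variables it is a familiar way to compute
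  spherical moments from the powers of one linear form, see e.g.\
  \cite[App.~A.1]{G}. In the noncommutative case those powers detect only
  symmetrized moments, which is why \eqref{eq:polynomial} has a separate form
  for each value of $h$. Giving each pair an index of its own also occurs in
  Gu\c t\u a and Maassen \cite[\S2]{GM}, who do so recursively for creation
  and annihilation operators. We have not seen the theorem derived from
  \eqref{eq:polynomial} elsewhere.
\end{Remark}

\section{Linear forms. A weaker symmetry assumption}

Lehner observes in the course of his proof that for even variables one does
not need the full orthogonal group. We add a version of this observation
which also avoids cumulants. The scaling step is borrowed from
\cite[Prop.~2.1 and~2.2]{L2}; its classical model is P\'olya's
characterization of the normal law, cf.~\cite[Ch.~3]{B}. Recall that the
\emph{singleton condition} requires $\phi(\pi)=0$ whenever $\pi$ has a block
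of size one. It holds in particular if the joint distribution is invariant
under each sign change $X_i\mapsto -X_i$.

\begin{Proposition}
  Let $(X_i)$ be an interchangeable sequence satisfying the singleton
  condition, and let $c\in\IR^n$ be a unit vector with $|c_j|<1$ for all $j$.
  If $(X(c),X_{n+1},X_{n+2},\dots)$ and $(X_1,X_{n+1},X_{n+2},\dots)$ have the
  same joint distribution, then $(X_i)$ is Gaussian.
\end{Proposition}

\begin{proof}
  Fix $m$ and let $D(v_1,\dots,v_m)$ be the difference of the two sides of
  \eqref{eq:multilinear}, with $\nu(\pi)=\phi(\pi)$. The number
  $D_h=D(e_{h(1)},\dots,e_{h(m)})$ depends only on $\ker h$. It vanishes if
  $\ker h$ is a pair partition or has a singleton, and we must show that it
  always vanishes.

  If not, choose $h$ with $D_h\ne0$ whose kernel has as many blocks as
  possible. Some block $B$ has size $k\ge3$, and we may assume that $h=1$ on
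  $B$ and $h>n$ elsewhere. Replace $e_1$ by $c$ in the positions belonging to
  $B$. This changes neither the moment nor the inner products, so the value of
  $D$ is still $D_h$. Now expand by multilinearity. Terms in which two
  different basis vectors occur on $B$ have kernels with more blocks, and
  therefore vanish. What remains is $D_h=\bigl(\sum c_j^k\bigr)D_h$. This is
  impossible, because $\bigl|\sum c_j^k\bigr|<\sum c_j^2=1$.
\end{proof}

In particular, under the singleton condition it suffices that the joint
distribution of the whole sequence be preserved by one orthogonal matrix which
acts on $X_1,\dots,X_n$ and has no entry of modulus $1$: take for $c$ its
first row.

\end{document}
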